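# The holomorphic Morse inequalities are not asymptotically sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demailly asked in 2010 whether the asymptotic cohomology of a line bundle on a compact complex manifold always equals the infimum of its holomorphic Morse integrals. We show that it does not. For the powers of one line bundle, equality fails in every dimension at least 3. For Demailly's larger invariant, which allows all line bundles with nearby normalized Chern classes, it fails in every dimension at least 5. Both the weak and the strong Morse inequalities can be strict. The examples are non-Kähler quotients of open subsets of toric manifolds.

## 1. Introduction

Let $X$ be a compact complex manifold of dimension $n$. Chern classes are taken in the Bott–Chern group $H^{1,1}_{BC}(X,\mathbb R)$ unless stated otherwise. For a smooth real $(1,1)$-form $u$, let $X(u,q)$ be the set where $u$ has $q$ negative and $n-q$ positive eigenvalues. Put
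$$X(u,\le q)=\bigcup_{j\le q}X(u,j),\qquad h^{\le q}=\sum_{j\le q}(-1)^{q-j}h^j .$$
With $*$ standing for either $q$ or $\le q$, define
$$I^*(\alpha)=\inf_{u\in\alpha}\int_{X(u,*)}(-1)^qu^n,$$
$$\hat h^*(L)=\limsup_{k\to\infty}\frac{n!}{k^n}h^*(X,L^k),\qquad
\hat h^*_{NS}(\alpha)=\limsup_{k\to\infty,\ c_1(L')/k\to\alpha}\frac{n!}{k^n}h^*(X,L').$$
In the last expression $L'$ ranges over all holomorphic line bundles. Demailly's holomorphic Morse inequalities [D85, D10] give
$$\hat h^q(L)\le \hat h^q_{NS}(c_1(L))\le I^q(c_1(L)).$$

Demailly asked for a converse, which he viewed as an asymptotic converse to the Andreotti–Grauert theorem. He posed it for arbitrary compact complex manifolds, in two forms.

* Is $\hat h^q_{NS}=I^q$ on the real Néron–Severi space? [D10, Question 1.13]
* Are $\hat h^q(L)=I^q(c_1(L))$ and $\hat h^{\le q}(L)=I^{\le q}(c_1(L))$? [D11, after Theorem 1.3]

### Previous results

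Demailly proved equality for $q=0$ on projective manifolds, and for all $q$ on projective surfaces [D11, Theorems 1.4 and 1.5]. Finski proved it in a fibered setting [F24].

Several *pointwise* converses to positivity theorems are known to fail. Ottem found $q$-ample line bundles that are not $q$-positive [O]. Du–Xie [DX] and Liu–Wan [LW] found ample vector bundles without positively curved Hermitian or Finsler metrics. Such results force the curvature to have the wrong signature somewhere, but give no positive lower bound for a Morse integral. I know of no earlier example of strict inequality in either of Demailly's questions.

### New results

**Theorem A.** *Let $n\ge5$ and $2\le q\le n-2$. There is a line bundle $L$ on a compact complex $n$-fold such that*
$$\hat h^q_{NS}(c_1(L))<I^q(c_1(L)).$$
*For $2\le q\le n-3$ there is also one with $\hat h^{\le q}_{NS}(c_1(L))<I^{\le q}(c_1(L))$.*

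**Theorem B.** *Let $n\ge3$ and $1\le q\le n-1$. There is a line bundle $L$ on a compact complex $n$-fold such that*
$$\hat h^q(L)<I^q(c_1(L)).$$
*For $1\le q\le n-2$ there is also one with $\hat h^{\le q}(L)<I^{\le q}(c_1(L))$.*

*Moreover, there is a compact threefold with two Hermitian line bundles that have the same curvature form but different $\hat h^1$, and with a line bundle for which $k^{-3}h^1(X,L^k)$ does not converge.*

Both questions therefore have negative answers as posed. Our manifolds are not Kähler, and we do not settle the restriction of the questions to projective or Kähler manifolds.

### Method

The strategy has a parallel in Finski's paper [F20]. There, a semiclassical limit attached to $L^k\otimes G$ is shown to depend only on the curvature of $L$, and not on $G$. Asymptotic equality in a bound of Demailly is then turned into a rigidity statement.

Here we consider the Morse bound. The Morse integrals do not see $G$ either. Equality therefore forces the following rigidity: *no twist $G$ can increase the leading term of the cohomology per unit of rank.* We construct divisors whose thickenings violate this for a flat twist.

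The manifolds are built in the manner of Tsuchihashi and Sankaran [T, S]; see also [IOPR]. The cohomology computation is a twisted version of Demazure's toric formula [Fu, §3.5], which was applied to asymptotic cohomology in [HKP].

Besides textbook material, we use three results of Demailly. Each holds on every compact complex $n$-fold.

**(M)** [D85] For every holomorphic vector bundle $G$,
$$\limsup_{k\to\infty}\frac{n!}{k^n}\,\frac{h^*(X,L^k\otimes G)}{\operatorname{rk}G}\le I^*(c_1(L)).$$

**(E1)** [D10, Lemma 2.1] There is a constant $C$ such that $h^q(X,P)\le C(1+\|c_1(P)\|)^n$ for all line bundles $P$.

**(E2)** [D10, Theorem 1.8(a)] Fix a finitely generated group of divisors. There is a constant $C$ such that, for every $B$ in this group and every line bundle $P$,
$$|h^q(X,P\otimes\mathcal O(B))-h^q(X,P)|\le C(\|c_1(P)\|+\|B\|)^{n-1}\|B\|.$$
Here $\|B\|$ may be taken to be the sum of the absolute values of the coefficients of $B$.

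## 2. The manifolds

Let $n\ge3$, $N=\mathbb Z^n$, $M=\operatorname{Hom}(N,\mathbb Z)$ and $T=N\otimes\mathbb C^*$. Let $S\subset T$ be the compact torus. Define $\operatorname{Log}:T\to N_{\mathbb R}$ by $m(\operatorname{Log}z)=-\log|z^m|$ for $m\in M$.

Fix $\gamma\in GL(N)$ with exactly two eigenvalues of modulus less than $1$ and all the others of modulus greater than $1$. Write $N_{\mathbb R}=E^+\oplus E^-$ for the expanding and contracting subspaces, so $\dim E^-=2$. Write vectors as $(x,y)$ accordingly. Choose Euclidean norms and $0<\mu<1$ such that
$$|\gamma x|\ge|x|,\qquad |\gamma y|\le\mu|y|.$$
Put $\Omega=\{x\ne0,\ y\neq0\}$ and $\rho=|y|/|x|$. Then $\rho\circ\gamma\le\mu\rho$.

**Lemma 1.** *Let finitely many convex rational polyhedral cones in $\Omega\cup\{0\}$ be given. There is a $\gamma$-invariant regular fan $\Sigma$ with support $\Omega\cup\{0\}$ such that each given cone is a union of cones of $\Sigma$. It is locally finite in $\Omega$ and has finitely many cones modulo $\gamma$.*

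*Proof.* We ignore the origin when taking interiors, boundaries and intersections. Choose a finite union $\Pi$ of rational polyhedral cones with
$$\{\rho\le\sqrt\mu\}\subset\Pi\subset\{\rho\le1\}.$$
Then $\gamma\Pi\subset\operatorname{int}\Pi$. The translates of $\Phi=\Pi\setminus\operatorname{int}(\gamma\Pi)$ form a locally finite cover of $\Omega$. We have $\Phi\cap\gamma\Phi=\gamma\partial\Pi$, and $\Phi\cap\gamma^j\Phi=\emptyset$ for $j\ge2$.

Subdivide $\Phi$ into rational simplicial cones, compatibly with $\partial\Pi$, with $\gamma\partial\Pi$, and with the finitely many translates of the given cones that meet $\Phi$. After a barycentric subdivision, no cone meets both $\partial\Pi$ and $\gamma\partial\Pi$.

Identify these two boundaries by $\gamma$, and take a common simplicial refinement of their subdivisions. Extend it over $\Phi$ by coning from interior rational rays, in order of increasing dimension. The translates now form an invariant simplicial fan, in which no cone contains two different points of one $\gamma$-orbit.

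We can therefore run the usual toric desingularization [Fu, §2.6], performing each star subdivision simultaneously along a whole orbit. It terminates because multiplicities decrease and there are finitely many orbits of cones. ∎

Let $Y$ be the toric manifold of $\Sigma$. Denote its affine charts by $U_\sigma$, and its toric prime divisors by $D_v$, where $v$ runs over the primitive ray generators. The automorphism $\gamma$ of $T$ extends to $Y$. Set
$$\widetilde X=Y\setminus\operatorname{Log}^{-1}(E^+),\qquad
\widetilde X^\circ=\widetilde X\cap T\cong S\times(N_{\mathbb R}\setminus E^+).$$

Suppose $p$ lies in the torus orbit of a nonzero cone with generators $v_1,\dots,v_e$. As $z\in T$ tends to $p$, toric coordinates give
$$\operatorname{Log}z=\sum_{i=1}^e s_iv_i+O(1),\qquad s_i\to+\infty. \tag{1}$$
Since the cone lies in $\Omega\cup\{0\}$, this shows that $\widetilde X$ is open in $Y$. It is connected because its dense subset $\widetilde X^\circ$ is connected.

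**Lemma 2.** *The group $\langle\gamma\rangle$ acts freely, properly discontinuously and cocompactly on $\widetilde X$. Hence $X=\widetilde X/\langle\gamma\rangle$ is a compact complex manifold.*

*Proof.* Regard $r=|y|/(1+|x|)$ as a positive function on $\widetilde X^\circ$. For some $\kappa>0$ we have
$$\kappa r\le r\circ\gamma\le\mu r.$$
By (1), every compact subset of $\widetilde X$ has an open neighbourhood $W$ such that $0<a\le r\le b$ on $W\cap T$, for some constants $a,b$. If $\gamma^jW\cap W$ is nonempty, it meets $T$, and so $a\le\mu^{|j|}b$. This proves proper discontinuity. The stabilizers are finite subgroups of $\mathbb Z$, hence trivial.

Every orbit in $\widetilde X^\circ$ meets $\mathcal R=\{\kappa\le r\le1\}$. Outside a bounded set, $\operatorname{Log}\mathcal R$ lies in $\{\kappa\le\rho\le2\}$, which is covered by finitely many cones $\sigma\in\Sigma$. Each $\operatorname{Log}^{-1}(\sigma)$ is relatively compact in $U_\sigma$. So the closure of $\mathcal R$ in $Y$ is compact.

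This closure lies in $\widetilde X$, because $\mathcal R$ is closed in $T$. Its image in $X$ is compact and dense, so it equals $X$. ∎

### Flat line bundles

Let $\theta:N_{\mathbb R}\setminus E^+\to\mathbb R/\mathbb Z$ be the angular coordinate of $y$. The local real-valued branches of $\theta$ form a principal $\mathbb Z$-bundle. For $t\in\mathbb C^*$, let $\mathbb C_t$ be the associated local system with monodromy $t$.

For each nonzero $\sigma\in\Sigma$, the function $\theta$ has a branch on a conical neighbourhood of $\sigma\setminus\{0\}$. By (1), the pullback of the principal bundle to $\widetilde X^\circ$ therefore extends to $\widetilde X$. We obtain flat holomorphic line bundles $F_t$ on $\widetilde X$ with $F_s\otimes F_t=F_{st}$. They are unitary when $|t|=1$.

If $\gamma$ preserves the orientation of $E^-$, it lifts to an automorphism of the principal bundle. The $F_t$ then descend to $X$, compatibly with tensor products. If $\gamma$ reverses this orientation, then $\gamma^*F_t\cong F_{1/t}$.

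## 3. Cohomology of thickened divisors

Let $\psi\ge0$ be a function on $\Omega\cup\{0\}$ that is linear on each cone of $\Sigma$. Assume that its values on the ray generators are integers, and that only finitely many of them are nonzero. Put $D=\sum\psi(v)D_v$. We regard $kD$ as a nonreduced complex subspace of $\widetilde X$.

**Lemma 3.** *For all $k\ge1$ and $t\in\mathbb C^*$,*
$$H^j(kD,F_t)\cong\bigoplus_{m\in M}H^j\big(\{m<k\psi\},\{m<0\};\mathbb C_t\big),$$
*where the sets on the right are taken in $\Omega$.*

*Proof.* Each $D_v$ is a complete toric variety, since the star of $v$ is finite and covers a neighbourhood of $v$. Thus $kD$ is a proper scheme.

For each maximal cone $\sigma$, choose a branch $\theta_\sigma$ of $\theta$ on $\sigma\setminus\{0\}$. On $(\sigma\cap\sigma')\setminus\{0\}$ two such branches differ by a constant integer $n_{\sigma\sigma'}$. By (1), $\theta_\sigma$ trivializes $F_t$ near $D\cap U_\sigma$. So $F_t|_{kD}$ is the algebraic line bundle with constant transition functions $t^{n_{\sigma\sigma'}}$. By GAGA, its cohomology is computed by the algebraic Čech complex of the cover $(U_\sigma\cap kD)$. This complex is graded by $M$.

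Put $V=\{m<k\psi\}$ and $V'=\{m<0\}$. For a cone $\tau$, the part of weight $m$ in $\Gamma(U_\tau,\mathcal O_{kD})$ is $\mathbb Cz^m$ if
$$\tau\cap V'=\emptyset\quad\text{and}\quad\tau\cap V\ne\emptyset,$$
and is zero otherwise.

The sets $\tau\cap V$ and $\tau\cap V'$ are convex. Hence $H^\bullet(\tau\cap V,\tau\cap V';\mathbb C_t)$ is one-dimensional and concentrated in degree $0$ under the same condition, and is zero otherwise. Consider the Mayer–Vietoris spectral sequence of $(V,V')$ for the locally finite cover by maximal cones. It reduces to a single complex. In the trivializations $\theta_\sigma$, that complex is the weight $m$ part of the Čech complex above. ∎

## 4. Prescribing the dependence on the twist

The next proposition makes the twisted cohomology of a given polyhedron appear, with multiplicity of order $k^n$, in the cohomology of $kD$.

**Proposition 4.** *Let $K$ be a compact polyhedron in the interior of the piecewise linear solid torus $S^1\times[-1,1]^{n-2}$. Put $b^j(t)=\dim H^j(K;\mathbb C_t)$, where $\mathbb C_t$ has monodromy $t$ around $S^1$.*

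*For every $\gamma$ as in §2, there are a fan $\Sigma$, a divisor $D$ as in §3, and numbers $\nu_k\sim ck^n$ with $c>0$, with the following properties. The divisor $D$ is disjoint from $\gamma^iD$ for all $i\neq0$. There is $k_0$ such that, for all $k\ge k_0$, all $j$ and all $s,t\in\mathbb C^*$,*
$$\Big|h^j(kD,F_t)-h^j(kD,F_s)-\big(b^j(t)-b^j(s)\big)\nu_k\Big|\le\frac{\nu_k}{4}. \tag{2}$$

*Proof.* **Step 1: a thin solid torus around $E^+$.** Choose $x_0\in E^+$ and a rational linear form $\ell$ with $\ell(x_0)>0$. Put $H=\{\ell=1\}$.

For small $\varepsilon$, the rays through the circle $\{(x_0,y):|y|=\varepsilon\}$ meet $H$ in a planar ellipse that winds once around $E^+$. The function $\rho$ is constant on this ellipse. So the ellipse has a neighbourhood $\mathcal U$ in $H\cap\Omega$ such that $\mathbb R_{>0}\,\mathcal U$ is disjoint from all its nontrivial $\gamma$-translates.

Approximate the ellipse by a planar convex polygon with rational vertices $a_1,\dots,a_l$, where $l\ge n$. Choose rational affine coordinates $H=\mathbb R^2\times\mathbb R^{n-3}$ in which this polygon lies in $\mathbb R^2\times\{0\}$ and surrounds the origin. Choose small rational $w_i\in\mathbb R^{n-3}$ such that the points $p_i=(a_i,w_i)$ affinely span $H$. The closed polygon $p_1\cdots p_l$ lies in $\mathcal U$ and winds once around $E^+$.

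Let $A\subset\mathbb R^2$ be the annulus between the polygons $(a_i)$ and $(2a_i)$. Triangulate it by cutting each of its $l$ trapezoids along a diagonal. For $\delta\ge0$, let $e_\delta:A\to H$ be affine on each triangle, with
$$e_\delta(a_i)=(a_i,w_i),\qquad e_\delta(2a_i)=((1+\delta)a_i,w_i).$$
On the solid torus $Q=A\times[-1,1]^{n-3}$ define
$$\iota_\delta(a,w)=e_\delta(a)+(0,\delta w).$$

For $\delta>0$, the first component of $e_\delta$ is a homeomorphism onto a thinner annulus. Hence $\iota_\delta$ is an embedding. Its image lies in $\mathcal U$ when $\delta$ is small. The limiting map $\iota_0$ sends $Q$ onto the polygon $p_1\cdots p_l$. It sends the cross-section
$$Q_i=[a_i,2a_i]\times[-1,1]^{n-3}$$
to the point $p_i$.

**Step 2: the divisor.** Identify $Q$ with the given solid torus, respecting winding numbers. After a small perturbation of its vertices, $K$ is a rational polyhedron. Fix a rational triangulation of $Q$ that refines the cells (triangle) × (cube) and has $K$ as a full subcomplex. Let $s_Q$ be its number of simplices. These choices do not depend on $\delta$.

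Let $f:Q\to[0,1]$ be affine on simplices, equal to $1$ at the vertices of $K$ and to $0$ at all other vertices. Then $f=0$ on $\partial Q$.

Take a small rational $\delta>0$, to be fixed in Step 4. Put
$$\psi_0(\lambda\,\iota_\delta(p))=\lambda f(p)\qquad(\lambda\ge0,\ p\in Q),$$
and extend $\psi_0$ by zero. This function is continuous. By Lemma 1 we can choose $\Sigma$ so that $\psi_0$ is linear on its cones. Choose an integer $d\ge1$ such that $\psi=d\psi_0$ is integral on the ray generators, and let $D$ be the corresponding divisor. By the choice of $\mathcal U$, it is disjoint from its nontrivial translates.

**Step 3: the contribution of one weight.** For $m\in M$ put $\xi=m/(dk)$ and $g=\xi\circ\iota_\delta$. The function $g$ is affine on the simplices of $Q$. The set $\{0\le m<k\psi\}$ lies in the interior of the cone over $\iota_\delta(Q)$. By Lemma 3 and excision, the weight $m$ part of $H^j(kD,F_t)$ has dimension
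$$\beta^j_t(\xi)=\dim H^j\big(\{g<f\},\{g<0\};\mathbb C_t\big),$$
where the sets are now taken in $Q$.

If a function is affine on simplices, the set where it is negative deformation retracts onto the full subcomplex spanned by the vertices where it is negative. Applying this to $g-f$ and to $g$ gives the first two of the following facts.

1. We always have $0\le\beta_t^j(\xi)\le s_Q$.
2. If $0<g<1$ on $Q$, the two subcomplexes are $K$ and $\emptyset$. Hence $\beta_t^j(\xi)=b^j(t)$.
3. Suppose that for some $i$, either $g<0$ on all of $Q_i$ or $g>1$ on all of $Q_i$. Then $\beta^j_t(\xi)$ does not depend on $t$.

For the third fact, note that $Q_i$ misses $\{0\le g<f\}$ and can therefore be excised. The local system is trivial on the contractible set $Q\setminus Q_i$.

**Step 4: counting weights.** The points $p_i$ span $N_{\mathbb R}$, so $\|\xi\|=\max_i|\xi(p_i)|$ is a norm on $M_{\mathbb R}$. There is $C>0$, independent of $\delta$ and $\xi$, such that
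$$|\xi\circ\iota_\delta-\xi\circ\iota_0|\le C\delta\|\xi\|\quad\text{on }Q.$$
Assume $4C\delta<1$. Let $\Delta^\pm$ be the closed balls for this norm with centre $\ell/2$ and radii $\frac12\pm2C\delta$.

If $\xi\in\Delta^-$, then $C\delta\le g\le1-C\delta$ on $Q$, so fact 2 applies.

If the hypothesis of fact 3 fails, then for every $i$
$$-C\delta\|\xi\|\le\xi(p_i)\le1+C\delta\|\xi\|.$$
This gives $\|\xi\|\le2$, and then $\xi\in\Delta^+$. Thus weights with $\xi\notin\Delta^+$ contribute equally for all twists.

Put $\nu_k=\#(M\cap dk\Delta^-)$. Then $\nu_k\sim ck^n$ with $c=d^n\operatorname{vol}(\Delta^-)>0$. By facts 1–3, the left side of (2) is at most
$$s_Q\cdot\#\big(M\cap dk(\Delta^+\setminus\Delta^-)\big).$$
This bound does not depend on $j,s,t$. As $k\to\infty$, its ratio to $\nu_k$ tends to
$$s_Q\left[\Big(\frac{1+4C\delta}{1-4C\delta}\Big)^n-1\right].$$
Since $s_Q$ and $C$ do not depend on $\delta$, we can fix $\delta$ so that this limit is less than $1/4$. ∎

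Because $D$ is disjoint from its translates, a neighbourhood of $D$ embeds in $X$. From now on we regard $D$ also as a divisor on $X$, and put
$$L=\mathcal O_X(-D).$$
For any vector bundle $G$ on $X$, the sequence $0\to L^k\otimes G\to G\to G|_{kD}\to0$ gives
$$\big|h^q(X,L^k\otimes G)-h^{q-1}(kD,G)\big|\le h^{q-1}(X,G)+h^q(X,G), \tag{3}$$
with the convention $h^{-1}=0$.

## 5. Proof of Theorem B

Let $n=3$, and let $\gamma$ be the companion matrix of $\lambda^3-\lambda-1$. It has one real eigenvalue greater than $1$ and two nonreal eigenvalues of modulus less than $1$. So it preserves the orientation of $E^-$, and the bundles $F_t$ descend to $X$.

Apply Proposition 4 with $K$ the core circle of the solid torus. Then $b^0(1)=b^1(1)=1$, and all $b^j(t)$ vanish for $t\ne1$.

For $|t|=1$ we have $c_1(F_t)=0$, so (E1) bounds $h^j(X,F_t)$ uniformly in $t$. By (2) and (3),
$$h^*(X,L^k)-h^*(X,L^k\otimes F_t)\ge\tfrac34\nu_k-O(1)
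\qquad\text{for }*\in\{1,\,2,\,\le1\}, \tag{4}$$
uniformly for $|t|=1$, $t\ne1$. For the case $\le1$ we also used that the $h^0$ terms are bounded, by (3).

Choose $t$ of modulus one that is not a root of unity, and put $L_t=L\otimes F_t$. The bundles $L$ and $L_t$ carry metrics with the same curvature form. We have $L_t^k=L^k\otimes F_{t^k}$ with $t^k\neq1$ for every $k\ge1$. So (4) and (M) give
$$\hat h^*(L_t)+3!\cdot\tfrac34c\ \le\ \hat h^*(L)\ \le\ I^*(c_1(L))=I^*(c_1(L_t)).$$
This proves the strict inequalities for $n=3$, and shows that $\hat h^1(L_t)\ne\hat h^1(L)$.

Next consider $L\otimes F_{-1}$. Its $k$-th power is $L^k$ for even $k$ and $L^k\otimes F_{-1}$ for odd $k$. By (E2), consecutive terms of the sequence $k^{-3}h^1(X,L^k)$ differ by $O(1/k)$. Hence (4) shows that $k^{-3}h^1(X,(L\otimes F_{-1})^k)$ does not converge.

For higher dimensions, replace $X$ by $X\times\mathbb P^1$ and $L$ by $L\boxtimes\mathcal O(\pm1)$, and pull back the $F_t$. By the Künneth formula, the plus sign multiplies all the cohomology dimensions in (4) by $k+1$. The minus sign multiplies them by $k-1$ and raises the degree by one. In both cases a gap of maximal order remains, and the same argument applies. Iterating gives the stated ranges of $q$. ∎

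## 6. Line bundles on a fivefold

In §5, twisting $L_t^k$ by a flat line bundle restores the missing cohomology, so that argument says nothing about $\hat h_{NS}$. For Theorem A we arrange that a flat bundle of rank two produces cohomology that no line bundle can produce. This requires control of all line bundles on $X$.

Let $n=5$. Let $\gamma$ be the direct sum of the companion matrices of
$$\lambda^2-\lambda-1\qquad\text{and}\qquad\lambda^3+\lambda-1.$$
Its eigenvalues $\lambda_1,\dots,\lambda_5$ are approximately $1.618$, $-0.618$, $0.682$, and a conjugate pair of modulus $1.211$. So $\gamma$ is as in §2. It has three further properties.

* It reverses the orientation of $E^-$.
* We have $(\gamma-1)N=N$, because the characteristic polynomial takes the value $-1$ at $1$.
* We have $\lambda_i\lambda_j\ne1$ for $i\ne j$. Indeed, the two quadratic roots have product $-1$. Two of the cubic roots have as product the inverse of the third. A quadratic irrational is not the inverse of a cubic one.

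Let $\Sigma$ and $D$ be given by Proposition 4, for any $K$. Put $X^\circ=\widetilde X^\circ/\langle\gamma\rangle$. Its complement $\partial X=X\setminus X^\circ$ is a divisor with finitely many components.

**Lemma 5.**

(a) *Every unitary flat line bundle on $X^\circ$ extends to a unitary flat line bundle on $X$. The pullback of the extension to $\widetilde X$ is $F_1$ or $F_{-1}$.*

(b) *Every class in $H^2(X,\mathbb Z)$ is the sum of a torsion class and the class of an integral divisor supported on $\partial X$.*

*Proof.* (a) We have $\pi_1(\widetilde X^\circ)=N\oplus\mathbb Z$, on which the deck transformation acts by $\gamma\oplus(-1)$. A character of $\pi_1(X^\circ)$ restricts to an invariant character of this group. It is therefore trivial on $N=(\gamma-1)N$, and takes the value $\pm1$ on the generator of $\mathbb Z$. Small loops around the components of $\partial X$ lie in $N$. Both assertions follow.

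(b) The space $\widetilde X^\circ$ is homotopy equivalent to a six-dimensional torus. The eigenvalues of $\gamma$ on its $H^1$ are the $\lambda_i$ and $-1$. On its $H^2$ they are the $-\lambda_i$ and the $\lambda_i\lambda_j$ with $i<j$. None of these equals $1$. By the Wang sequence, $H^2(X^\circ,\mathbb Z)$ is finite.

Every torsion class in $H^2$ is the Chern class of a unitary flat line bundle, by the sequence $0\to\mathbb Z\to\mathbb R\to U(1)\to1$. By (a), every class in $H^2(X^\circ,\mathbb Z)$ therefore extends to a torsion class on $X$. Finally, the kernel of $H^2(X,\mathbb Z)\to H^2(X^\circ,\mathbb Z)$ is generated by the components of $\partial X$. ∎

**Lemma 6.** *For every $k\ge1$, the restriction map $H^1(X,\mathcal O_X)\to H^1(kD,\mathcal O_{kD})$ is zero.*

*Proof.* Represent a class by a smooth, $\gamma$-invariant, $\bar\partial$-closed $(0,1)$-form $\eta$ on $\widetilde X$. The compact torus $S$ acts on $\widetilde X$. Let
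$$\eta_m=\int_S s^{-m}\,s^*\eta\,ds\qquad(m\in M)$$
be the Fourier components of $\eta$. By Fejér's theorem, $\eta$ is a $C^\infty_{\rm loc}$ limit of finite linear combinations of the $\eta_m$.

The map from $\bar\partial$-closed $(0,1)$-forms on $\widetilde X$ to $H^1(kD,\mathcal O_{kD})$ is continuous. Its target is finite-dimensional, and hence Hausdorff in the Čech topology. So it suffices to show that every $\eta_m$ is $\bar\partial$-exact on $\widetilde X$.

Fix $m$, and let $Z_m$ be the polar set of $z^m$. By a *primitive* on an $S$-invariant open set we mean a smooth function $\varphi$ with
$$\bar\partial\varphi=\eta_m,\qquad \varphi(sz)=s^m\varphi(z).$$
Every $S$-orbit has arbitrarily small invariant neighbourhoods that are products of discs and annuli. Primitives exist on these: solve the $\bar\partial$-equation and take the Fourier component of weight $m$.

On a connected invariant open set, two primitives differ by a constant multiple of $z^m$. The constant is zero if the set meets $Z_m$.

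In particular, primitives can be continued along paths in $\widetilde X^\circ/S=N_{\mathbb R}\setminus E^+$. Continuation once around $E^+$ adds $c_mz^m$ for some constant $c_m$. A primitive exists on all of $\widetilde X^\circ$ exactly when $c_m=0$.

*The case $m=0$.* The form $\eta_0$ is $\gamma$-invariant, and $\gamma$ reverses the loop around $E^+$. Hence $c_0=-c_0$, so $c_0=0$.

*The case $m\ne0$.* The linear form $m$ does not vanish identically on $E^+$. Otherwise the nonzero lattice vectors $m\circ\gamma^j$ would tend to zero as $j\to+\infty$.

The set $\Omega\cap\{m<0\}$ is an open half-space with subspaces of codimensions $2$ and $3$ removed, so it is connected. It contains a loop of winding number one, because the half-space meets $E^+$. It deformation retracts onto the union of the cones spanned by generators $v$ with $m(v)<0$, with the origin removed.

It follows that $Z_m=\bigcup_{m(v)<0}D_v$ is connected. By following the chain of divisors along a suitable edge loop, we also find a loop in $Z_m$ on which the principal $\mathbb Z$-bundle of §2 has monodromy one.

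Germs of primitives along $Z_m$ are unique, so they glue to a primitive on a connected invariant neighbourhood $W$ of $Z_m$. The loop just found can be pushed into $W\cap T$. Therefore $c_m=0$. Since $W\cap T$ is connected, we can choose the primitive on $\widetilde X^\circ$ to agree with the one on $W$.

In both cases we now have a primitive on $\widetilde X^\circ$ that extends smoothly across $Z_m$. Near any other point of $\widetilde X$, it differs from a smooth local primitive by a multiple of $z^m$, which is holomorphic there. So it extends smoothly to $\widetilde X$, and $\eta_m$ is exact. ∎

**Lemma 7.** *Consider a sequence of pairs $(k,L')$ with $k\to\infty$ and $c_1(L')/k\to c_1(L)$. There are signs $\epsilon=\epsilon(k,L')\in\{1,-1\}$ such that, for every $q$,*
$$h^q(X,L')=h^{q-1}(kD,F_\epsilon)+o(k^5).$$

*Proof.* Put $P=L'\otimes L^{-k}$, so that $\|c_1(P)\|=o(k)$. By Lemma 5(b), we can fix divisors supported on $\partial X$ whose classes form a basis of $H^2(X,\mathbb Z)/\text{torsion}$. Expanding the integral Chern class of $P$ in this basis gives
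$$P=\mathcal O(B)\otimes R,$$
where $\|B\|=o(k)$ and the integral Chern class of $R$ is torsion. The Bott–Chern class $c_1(R)=c_1(P)-c_1(\mathcal O(B))$ is also $o(k)$.

By (E2), and then by (3) and (E1),
$$h^q(X,L')=h^q(X,L^k\otimes R)+o(k^5)=h^{q-1}(kD,R)+o(k^5).$$

The bundle $R$ is the tensor product of a unitary flat line bundle and a topologically trivial holomorphic line bundle. By Lemma 5(a), the first factor restricts to $F_{\pm1}$ on $kD$. The second factor is the exponential of a class in $H^1(X,\mathcal O_X)$, so it is trivial on $kD$ by Lemma 6. ∎

## 7. Proof of Theorem A

**The polyhedron.** Let $\Theta\subset\mathbb R^3$ be the graph formed by three two-segment paths from $(1,1,1)$ to $(-1,-1,-1)$, one through each standard basis vector. The cyclic permutation $\phi$ of the coordinates fixes the two endpoints and permutes the three paths.

Since $\phi$ preserves orientation, it is piecewise linearly isotopic to the identity of $\mathbb R^3$. The trace of $\Theta$ under such an isotopy embeds the mapping torus $K$ of $\phi|_\Theta$ in $S^1\times\mathbb R^3$, compatibly with the projections to $S^1$. After rescaling, $K$ lies in the interior of $S^1\times[-1,1]^3$.

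Put $\zeta=e^{2\pi i/3}$. The map $\phi$ acts trivially on $H^0(\Theta,\mathbb C)$. On $H^1(\Theta,\mathbb C)\cong\mathbb C^2$ it has eigenvalues $\zeta$ and $\bar\zeta$. The Wang sequence gives the twisted Betti numbers of $K$:

| $t$ | $b^0(t)$ | $b^1(t)$ | $b^2(t)$ |
|---|---|---|---|
| $1$ | 1 | 1 | 0 |
| $-1$ | 0 | 0 | 0 |
| $\zeta$ or $\bar\zeta$ | 0 | 1 | 1 |

Thus both $b^2$ and $b^1-b^0$ equal $1$ at $\zeta$ and $\bar\zeta$, and both vanish at $\pm1$.

Apply Proposition 4 to this $K$ and to the matrix $\gamma$ of §6. Let $X$ and $L=\mathcal O_X(-D)$ be the resulting fivefold and line bundle.

**The twist.** The matrix $\gamma^2$ preserves the orientation of $E^-$. So $F_\zeta$ descends to $\widetilde X/\langle\gamma^2\rangle$, which is an unramified double cover of $X$. Let $G$ be its direct image on $X$. This is a flat bundle of rank two, and $G|_{kD}\cong F_\zeta\oplus F_{\bar\zeta}$. By (3),
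$$h^q(X,L^k\otimes G)=h^{q-1}(kD,F_\zeta)+h^{q-1}(kD,F_{\bar\zeta})+O(1). \tag{5}$$

**The gap.** Take any sequence of pairs $(k,L')$ with $k\to\infty$ and $c_1(L')/k\to c_1(L)$. Combine (5), Lemma 7, the table and (2). Using (2) with $j=2$ gives
$$\tfrac12h^3(X,L^k\otimes G)-h^3(X,L')\ge\tfrac34\nu_k-o(k^5). \tag{6}$$
Using (2) with $j=0$ and $j=1$ gives
$$\tfrac12h^{\le2}(X,L^k\otimes G)-h^{\le2}(X,L')\ge\tfrac12\nu_k-o(k^5). \tag{7}$$

Now apply (M) to $G$, and recall that $\nu_k\sim ck^5$ with $c>0$. Since the sequence was arbitrary,
$$\hat h^3_{NS}(c_1(L))\le I^3(c_1(L))-5!\cdot\tfrac34c,\qquad
\hat h^{\le2}_{NS}(c_1(L))\le I^{\le2}(c_1(L))-5!\cdot\tfrac12c.$$

**Other dimensions and degrees.** Replace $(X,L)$ by $(X\times\mathbb P^1,\,L\boxtimes\mathcal O(\pm1))$, and pull back $G$. Every line bundle on the product has the form $L'\boxtimes\mathcal O(e)$. Convergence of the normalized Chern classes forces $c_1(L')/k\to c_1(L)$ and $e/k\to\pm1$.

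By the Künneth formula, the cohomology dimensions in (6) and (7) are multiplied by $k+o(k)$. With the minus sign, their degrees also rise by one. These dimensions are $O(k^5)$ by (E1) and (M), so gaps of maximal order remain.

Iterating and applying (M) proves the statement on $\hat h^q_{NS}$ for $3\le q\le n-2$, and the statement on $\hat h^{\le q}_{NS}$ for $2\le q\le n-3$.

Finally, Serre duality gives $\hat h^q_{NS}(\alpha)=\hat h^{n-q}_{NS}(-\alpha)$, and replacing $u$ by $-u$ gives $I^q(\alpha)=I^{n-q}(-\alpha)$. The case $q=n-2$ therefore yields the remaining case $q=2$. ∎

**Remark.** The fivefold has $b_1=1$, so it is not Kähler. In the threefold, a connected union of rational surfaces contains a loop of infinite order in $H_1(X,\mathbb Z)$. This is impossible in a compact Kähler manifold, whose Albanese map would contract that union to a point.

## References

[D85] J.-P. Demailly, *Champs magnétiques et inégalités de Morse pour la $d''$-cohomologie*, Ann. Inst. Fourier 35 (1985), 189–229.

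[D10] J.-P. Demailly, *Holomorphic Morse inequalities and asymptotic cohomology groups: a tribute to Bernhard Riemann*, Milan J. Math. 78 (2010), 265–277. Numbering follows arXiv:1003.5067.

[D11] J.-P. Demailly, *A converse to the Andreotti–Grauert theorem*, Ann. Fac. Sci. Toulouse Math. 20 (2011). Numbering follows arXiv:1011.3635.

[DX] Y.-H. Du and S.-Y. Xie, *Ample vector bundles without Griffiths-semipositive metrics*, arXiv:2609.26504.

[F20] S. Finski, *On Monge–Ampère volumes of direct images*, arXiv preprint, October 2020.

[F24] S. Finski, *About Wess–Zumino–Witten equation and Harder–Narasimhan potentials*, arXiv preprint, 2024.

[Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.

[HKP] M. Hering, A. Küronya and S. Payne, *Asymptotic cohomological functions of toric divisors*, Adv. Math. 207 (2006).

[IOPR] N. Istrati, A. Otiman, M. Pontecorvo and M. Ruggiero, *Toric Kato manifolds*, J. Éc. polytech. Math. 9 (2022), 1347–1395.

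[LW] K. Liu and X. Wan, *Stable ample vector bundles without semipositive Kobayashi curvature*, arXiv:2609.37309.

[O] J. C. Ottem, *Ample subvarieties and $q$-ample line bundles*, Adv. Math. 229 (2012).

[S] G. K. Sankaran, *A class of non-Kähler manifolds*, Tohoku Math. J. 41 (1989).

[T] H. Tsuchihashi, *Certain compact complex manifolds with infinite cyclic fundamental groups*, Tohoku Math. J. 39 (1987).
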